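\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\pone}{\mathbb P^1}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}
\newcommand{\Al}{\mathscr A}
\newcommand{\Cn}{\mathscr C_n}
\newcommand{\Cone}{\widehat{\mathscr C}_n}
\newcommand{\Hy}{\mathscr H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
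\newcommand{\qd}{\circledast_0}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{The facets of the multiplicative eigen polytope: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Belkale and Kumar that the deformed
quantum cohomology of the varieties $G/P$ yields a complete and irredundant
list of inequalities for products of conjugacy classes in a compact, simple,
simply-connected Lie group.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply-connected simple algebraic group over $\mathbb C$, of rank
$\ell$. Fix a maximal torus and a Borel subgroup $H\subset B$, and a maximal
compact subgroup $K$ such that $T=K\cap H$ is a maximal torus of $K$. Write
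$R\supset R^+$ for the roots and the positive roots, $\theta$ for the highest
root, $W$ for the Weyl group, and $\fh_{\mathbb R}$ for the real span of the
coroots.

The letters $P$ and $Q$ always denote maximal parabolic subgroups containing
$B$. To $P$ are attached a simple root $\alpha_P$, a fundamental weight
$\omega_P$, a fundamental coweight $x_P$, and a Levi subgroup $L=L_P\supset H$
with Weyl group $W_P$. For $w$ in the set $W^P$ of shortest representatives of
$W/W_P$, let $\sigma_w\in H^*(G/P,\mathbb Z)$ be the class of
$\overline{BwP/P}$. The dual basis element is $\sigma_{w^\vee}$, with
$w^\vee=w_oww_o^P$, where $w_o\in W$ and $w_o^P\in W_P$ are the longest elements.

Every conjugacy class of $K$ is the class $C(\mu)$ of $\Exp(2\pi i\mu)$ for a
unique $\mu$ in the alcove
$\Al=\{\mu\in\fh_{\mathbb R}:\mu\text{ dominant},\ \theta(\mu)\le1\}$. The
multiplicative eigenvalue problem asks for a description of
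$$\Cn=\{(\mu_1,\dots,\mu_n)\in\Al^n:\ 1\in C(\mu_1)\cdots C(\mu_n)\}.$$

By a \emph{datum} we mean a tuple $\bu=(P;u_1,\dots,u_n;d)$ with $u_k\in W^P$ and
$d\in\mathbb Z_{\ge0}$. It determines a Gromov--Witten number
$\langle\bu\rangle=\langle\sigma_{u_1},\dots,\sigma_{u_n}\rangle_d$ (cf.\
Subsection \ref{sub:qh}) and an inequality
$$\mathscr I_\bu:\qquad \sum_{k=1}^n\omega_P(u_k^{-1}\mu_k)\le d .$$
Our starting point, as in \cite{BK2}, is the following theorem of Teleman and
Woodward \cite[Theorem 1.1]{TW}. It extends work of Biswas \cite{Bi} for $\SL_2$,
and of Agnihotri--Woodward \cite{AW} and Belkale \cite{B} for $\SL_m$.

\begin{theorem}\label{TW}
$\Cn$ is the set of points of $\Al^n$ which satisfy $\mathscr I_\bu$ for all the
data with $\langle\bu\rangle=1$.
\end{theorem}

This list is in general redundant. Belkale and Kumar \cite{BK2} found the minimal
sublist by means of a quantum version of their deformed cup product \cite{BK1}.
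Let $\chi_w$ be the sum of the roots $\alpha$ with $\alpha(x_P)>0$ and
$w\alpha\in R^+$, and put
$$A(\bu)=\Bigl(\chi_e-\sum_{k=1}^n\chi_{u_k}\Bigr)(x_P)
+\frac{2dg^*}{\langle\alpha_P,\alpha_P\rangle}.$$
Here $g^*$ is the dual Coxeter number, and the invariant form is normalized by
$\langle\theta,\theta\rangle=2$. Their $\mathbb Z[q]$-linear product on
$H^*(G/P,\mathbb Z)[q]$ is
$$\sigma_u\qd\sigma_v=\sum_{w,d\,:\ A(P;u,v,w;d)=0}
q^d\,\langle\sigma_u,\sigma_v,\sigma_w\rangle_d\ \sigma_{w^\vee}.$$
Let $\langle\bu\rangle^{\qd}$ be the coefficient of $q^d\sigma_{u_n^\vee}$ in
$\sigma_{u_1}\qd\cdots\qd\sigma_{u_{n-1}}$. We give new proofs of both main
theorems of \cite{BK2}. A form of the first, for $n=3$, was found independently
by Ressayre \cite{R2}.

\begin{theorem}\label{main}
For $n\ge2$, $\Cn$ is the set of points of $\Al^n$ which satisfy
$\mathscr I_\bu$ for all the data with $\langle\bu\rangle^{\qd}=1$.
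\end{theorem}

The proof in \cite{BK2} rests on the canonical reduction of an unstable parabolic
bundle and its infinitesimal rigidity. The proof in \cite{R2} uses geometric
invariant theory on the affine Grassmannian. We argue inside $K$. A general point
of a facet comes from elements of $K\cap L$ with product $1$. We let them act on
each eigenspace of $\ad x_P$, and an elementary inequality for unitary matrices
gives $A(\bu)=0$ (cf.\ Section \ref{sec:suff}).

\begin{theorem}\label{irr}
Let $n\ge3$. No two of the inequalities $\mathscr I_\bu$ with
$\langle\bu\rangle^{\qd}=1$ are proportional, and none of them can be omitted
from Theorem \ref{main}. The faces on which they are equalities are exactly the
facets of $\Cn$ which meet the interior of $\Al^n$.
\end{theorem}

Belkale and Kumar prove this by adapting Ressayre's argument for the additive
problem \cite{R1}. They construct many \emph{regular} sections of line bundles on
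the stack of quasi-parabolic $L$-bundles of degree $d$, and transfer them to $G$.
Most of Sections 5--7 of \cite{BK2} is spent on the existence of these sections.
It requires the parabolic Narasimhan--Seshadri theorem for $[L,L]$, the ampleness
of the theta bundle on a moduli space over a ramified cover, a comparison of
determinant bundles, and a twisting operation which changes $d$.

Our observation is that \emph{rational} sections suffice. After the transfer to
$G$, the divisor of zeros and the divisor of poles each lie on the face in
question, and this is all that is needed to find the linear span of the face.
Rational sections are easy to write down: they are Laurent monomials in an
explicit chart (cf.\ Section \ref{sec:levi}). None of the four tools just listed
is needed, and the eigen polytope of $L$ never appears.

From \cite{TW} we use only the statement of Theorem \ref{TW}. No result of
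\cite{BK2} is assumed. The other inputs are the general facts recalled in Section
\ref{sec:not} and Rellich's theorem on analytic families of matrices.

\begin{remark}\label{two}
For $n=2$ the inequalities in Theorem \ref{main} are
$(u\omega_P)(\mu_1+w_o\mu_2)\le0$, for all $P$ and all $u\in W^P$. The orbit
$W\omega_P$ spans $\fh_{\mathbb R}^*$ and has sum zero. So the inequalities of
any one $P$ amount to $\mu_2=-w_o\mu_1$, that is, to $C(\mu_2)=C(\mu_1)^{-1}$.
This proves Theorem \ref{main} for $n=2$. It also shows that Theorem \ref{irr}
fails for $n=2$. Thus the hypothesis $n\ge2$ in Theorem 1.3 of the arXiv version
of \cite{BK2} has to be read as $n\ge3$, which is how \cite{BKi} quotes it.
\emph{From now on $n\ge3$.}
\end{remark}

\subsection{Sources of the ideas}
The stacks, the sheaf $\cK$ and the Levification of Section \ref{sec:lev} are
taken from \cite{BK2}, as are the line bundles and the weight computation of
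Section \ref{sec:sec}. The statements of these two sections are known, and we
include short proofs. Counting dimensions in each eigenspace of $\ad x_P$
separately is an idea of Ressayre--Richmond \cite{RR} and Ressayre \cite{R2}.
Transferring sections from $L$ to $G$, with poles away from the Levi locus, is
due to Ressayre \cite{R1}. Belkale and Kiers \cite{BKi} use divisors of this kind
to find vertices of $\Cn$. The reducibility of boundary points goes back to Horn
\cite{Ho} in the additive case. Lemma \ref{loop} is also known (cf.\ the index of
a unitary representation in \cite{FW}). What we believe to be new is its use in
Proposition \ref{facet}, and the use of Proposition \ref{generic} in place of the
existence of regular sections.

\section{Notation and Preliminaries}\label{sec:not}

\subsection{Notation}
Lie algebras are denoted by Gothic letters. Let $Q^\vee$ be the coroot lattice
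and $\rho$ the half sum of the positive roots, so that $g^*=1+\rho(\theta^\vee)$.
The Killing form on $\fh$ is
$$(h,h')=\sum_{\alpha\in R}\alpha(h)\alpha(h')=2g^*\langle h,h'\rangle .$$

Given $P$ and $r\in\mathbb Z$, let $R_r=\{\alpha\in R:\alpha(x_P)=r\}$, and let
$\fg(r)$ be the $r$-eigenspace of $\ad x_P$. It is an $L$-module, and
$\fp=\bigoplus_{r\ge0}\fg(r)$. The sum of the roots in $R_r$ is $W_P$-invariant,
so we may write
\begin{equation}\label{cr}
\sum_{\alpha\in R_r}\alpha=c_r\,\omega_P .
\end{equation}
Evaluation at $x_P$ gives $c_r=r|R_r|/\omega_P(x_P)$, where $\omega_P(x_P)>0$.
Multiplying \eqref{cr} by $r$ and summing, we get
\begin{equation}\label{c}
(x_P,\cdot\,)=c\,\omega_P,\qquad\text{where}\quad
c=\sum_{r\in\mathbb Z}rc_r=2\sum_{r\ge1}rc_r
=(x_P,\alpha_P^\vee)=\frac{4g^*}{\langle\alpha_P,\alpha_P\rangle}.
\end{equation}

For a datum $\bu$, put $\epsilon_{k,\alpha}=1$ if $u_k\alpha\in R^+$, and
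$\epsilon_{k,\alpha}=0$ otherwise. For $r\ge1$ define
\begin{equation}\label{delta}
\delta_r=|R_r|+c_rd-\sum_{k=1}^n\sum_{\alpha\in R_r}\epsilon_{k,\alpha}.
\end{equation}
By \eqref{c} and the definition of $\chi_w$,
\begin{equation}\label{A}
A(\bu)=\sum_{r\ge1}r\,\delta_r .
\end{equation}

Let $\Hy_\bu\subset\fh_{\mathbb R}^n$ be the hyperplane on which
$\mathscr I_\bu$ is an equality. Its equation involves every $\mu_k$, so it is
not a wall of $\Al^n$. A $W$-orbit contains only one dominant element. Hence, for
$u,v\in W$ and a real number $a$,
\begin{equation}\label{prop}
v\omega_Q=a\,u\omega_P,\quad a>0\qquad\Longrightarrow\qquad
Q=P,\quad a=1,\quad v\in uW_P .
\end{equation}

\subsection{Quantum cohomology of $G/P$}\label{sub:qh}
Fix distinct points $b_1,\dots,b_n\in\pone$. For general $g_1,\dots,g_n\in G$,
consider the maps $f:\pone\to G/P$ of degree $d$ with $f(b_k)\in g_kBu_kP/P$ for
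all $k$. Then $\langle\bu\rangle$ is their number if this is finite, and is $0$
otherwise. It equals the coefficient of $q^d\sigma_{u_n^\vee}$ in the small
quantum product $\sigma_{u_1}\star\cdots\star\sigma_{u_{n-1}}$
(cf.\ \cite[\S10]{FP}).

\subsection{Bundles on $\pone$}\label{sub:bun}
For a principal bundle $E$ and a representation $V$ of its group, $E(V)$ is the
associated vector bundle. For $\eta\in Q^\vee$, let $\cO(\eta)$ be the $H$-bundle
whose associated line bundle for a character $\lambda$ is $\cO(\lambda(\eta))$.
The \emph{degree} of a $P$-bundle or $L$-bundle $E$ is
$\deg E(\mathbb C_{-\omega_P})$. We use the following standard facts (see
\cite{Hof} for (i) and (ii), and \cite{Gr} for (iii)).

\begin{enumerate}
\item[(i)] Let $S$ be a connected linear algebraic group with closed subgroups
$S_k$. The $S$-bundles on $\pone$ with a reduction to $S_k$ of the fiber at each
$b_k$ form a smooth algebraic stack. For an object $x$, let $\ad(x)$ be the sheaf
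of sections of the adjoint bundle which preserve these reductions. Then
$H^0(\ad(x))$ is the Lie algebra of $\operatorname{Aut}(x)$, and $H^1(\ad(x))$ is
the space of first order deformations. In particular, the isomorphism class of
$x$ has codimension $h^1(\ad(x))$, and it is open if $h^1(\ad(x))=0$.
\item[(ii)] If $S$ is reductive, the connected components of this stack are
indexed by $\pi_1(S)$. For $S=G$ there is just one. For $S=L$ they are indexed by
the degree, since $\pi_1(L)$ is freely generated by $\alpha_P^\vee$.
\item[(iii)] Every $G$-bundle on $\pone$ is induced from $\cO(\eta)$ for some
dominant $\eta\in Q^\vee$.
\end{enumerate}

Let $\cX$ be the stack of quasi-parabolic $G$-bundles
$(E;\bar g_1,\dots,\bar g_n)$, where $\bar g_k\in E_{b_k}/B$. We call the
$\bar g_k$ \emph{flags}. The stack $\cX$ is smooth and irreducible, and the locus
where $E$ is trivial is the open substack $[(G/B)^n/G]$.

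\section{Levification and the deformed product}\label{sec:lev}

\subsection{The stack of reductions}
Fix a datum $\bu$. Put $B_L=B\cap L$ and $P_k=P\cap u_k^{-1}Bu_k$. Since
$u_k\in W^P$, the group $P_k$ contains $B_L$ and is mapped onto $B_L$ by the
projection $P\to L$.

Let $\cZ$ be the stack of $P$-bundles of degree $d$ with a reduction to $P_k$ at
each $b_k$. Let $\cY$ be the stack of $L$-bundles of degree $d$ with a reduction
to $B_L$ at each $b_k$. Both are smooth, and $\cY$ is irreducible. Extension of
the structure group along $L\to P$, $P\to L$ and $P\to G$ gives morphisms
$$j:\cY\to\cZ,\qquad \xi:\cZ\to\cY,\qquad \pi:\cZ\to\cX,
\qquad\text{with}\quad\xi\circ j=\mathrm{id}.$$
Here $\pi$ sends the reduction $\be_kP_k$ to the flag $\be_ku_k^{-1}B$.

The fiber of $\pi$ over $(E;\bar g_1,\dots,\bar g_n)$ is the scheme of sections
$f$ of $E/P$ of degree $d$ with $f(b_k)\in\bar g_ku_kP/P$, and the same
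description holds in families. Thus $\pi$ is representable, separated and of
finite type, and $\langle\bu\rangle$ counts the points of its general fiber. Let
$\cZ^o\subset\cZ$ be the open substack on which $\pi$ is \'etale.

Let $z\in\cZ$, and let $E_P$ and $E_L$ be the bundles underlying $z$ and
$\xi(z)$. Put
$$\cK(z)=\ad(\pi z)/\ad(z)\ \subset\ E_P(\fg/\fp).$$
By (i) and the long exact sequence of cohomology, $z\in\cZ^o$ if and only if
$\cK(z)$ is \emph{acyclic}, i.e., has $H^0=H^1=0$.

Away from the $b_k$, the sheaf $\cK(z)$ equals $E_P(\fg/\fp)$. Near $b_k$, in a
local frame of $E_P$ through $\be_k$, it is
$$\bigoplus_{r\ge1}\ \bigoplus_{\alpha\in R_r}
\cO(-\epsilon_{k,\alpha}b_k)\otimes\fg_{-\alpha}.$$
For $r\ge0$, the image of $\fg(-1)\oplus\dots\oplus\fg(-r)$ in $\fg/\fp$ is
$P$-stable. Let $\cK_{\le r}$ be the intersection of the associated subbundle
with $\cK(z)$, and put $\cK_r=\cK_{\le r}/\cK_{\le r-1}$. By the local
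description, $\cK_r$ is a subsheaf of $E_L(\fg(-r))$ which depends only on
$\xi(z)$, and its colength is $\sum_k\sum_{\alpha\in R_r}\epsilon_{k,\alpha}$.
By \eqref{cr}, $E_L(\fg(-r))$ has degree $c_rd$. Therefore
\begin{equation}\label{gr}
\chi(\pone,\cK_r)=\delta_r,\qquad\qquad \cK(j\xi(z))=\bigoplus_{r\ge1}\cK_r .
\end{equation}

\begin{proposition}\label{etale}
Assume that $\langle\bu\rangle\ne0$.
\begin{enumerate}
\item[(a)] We have $\sum_{r\ge1}\delta_r=0$ and $A(\bu)\ge0$.
\item[(b)] If $A(\bu)=0$, then the open substack $j^{-1}(\cZ^o)$ of $\cY$ is
nonempty.
\item[(c)] If $\langle\bu\rangle=1$, then $\pi:\cZ^o\to\cX$ is an open immersion.
\end{enumerate}
\end{proposition}

\begin{proof}
The general fiber of $\pi$ is finite and nonempty. By generic smoothness there is
a point $z\in\cZ^o$. As $\cK(z)$ is acyclic, $\sum_r\delta_r=0$ and
$H^0(\cK_{\le r})=0$ for all $r$. By \eqref{A} and \eqref{gr},
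$$A(\bu)=\sum_{r\ge0}\sum_{s>r}\delta_s=-\sum_{r\ge0}\chi(\pone,\cK_{\le r})
=\sum_{r\ge0}h^1(\cK_{\le r}).$$
This proves (a). If $A(\bu)=0$, all the $\cK_{\le r}$ are acyclic, and hence so
are all the $\cK_r$. Then $j\xi(z)\in\cZ^o$ by \eqref{gr}, which proves (b).

For (c), note that $\cZ^o\to\cX$ is separated and \'etale. So the diagonal is
open and closed in $\cZ^o\times_\cX\cZ^o$, and its complement has open image in
$\cX$. Every point of this image has at least two preimages. Since $\cX$ is
irreducible and a general point has only one, the image is empty. Thus
$\cZ^o\to\cX$ is an \'etale monomorphism, i.e., an open immersion.
\end{proof}

The equation $\sum_r\delta_r=0$ determines $d$ from $P$ and the $u_k$. So Theorem
\ref{TW} involves finitely many inequalities, and $\Cn$ is a convex polytope.

\subsection{The deformed invariants}

\begin{corollary}\label{deformed}
We have $\langle\bu\rangle^{\qd}=\langle\bu\rangle$ if $A(\bu)=0$, and
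$\langle\bu\rangle^{\qd}=0$ otherwise.
\end{corollary}

\begin{proof}
Expand $\sigma_{u_1}\star\cdots\star\sigma_{u_{n-1}}$, with any bracketing. This
writes $\langle\bu\rangle$ as a sum of products of $n-2$ nonzero three-point
invariants. To obtain $\langle\bu\rangle^{\qd}$, we keep those products in which
every factor has $A=0$.

Since $w_o^P$ permutes each $R_r$ and $w_oR^+=-R^+$, we have
$(\chi_w+\chi_{w^\vee})(x_P)=\chi_e(x_P)$. Hence, in each product, the values of
$A$ on the factors add up to $A(\bu)$. They are nonnegative by Proposition
\ref{etale}(a). So all of the products are kept if $A(\bu)=0$, and none is kept
otherwise.
\end{proof}

\section{Determination of the eigen polytope by the deformed product}
\label{sec:suff}

Call a tuple of elements of $K$ \emph{irreducible} if its members have no common
nonzero fixed vector in $\fk$.

\begin{lemma}\label{open}
Let $\mu\in\Al^n$, and let $(a_1,\dots,a_n)$ be an irreducible tuple with
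$a_k\in C(\mu_k)$ and $a_1\cdots a_n=1$. Then $\Cn$ contains a neighborhood of
$\mu$ in $\Al^n$. Moreover, $\dim\Cn=n\ell$.
\end{lemma}

\begin{proof}
The map $K^n\to K$, $(g_k)\mapsto\prod_kg_ka_kg_k^{-1}$, has at $(1,\dots,1)$ the
differential
$$(X_k)\mapsto\sum_k\Ad(a_1\cdots a_{k-1})(1-\Ad a_k)X_k .$$
A vector orthogonal to the image is fixed by $a_1$, hence also by $a_2$, and so
on. It is therefore zero, and the differential is onto. By the implicit function
theorem, the equation $\prod_kg_ka'_kg_k^{-1}=1$ is solvable for all $(a'_k)$
near $(a_k)$. This is the first assertion.

For the second, it suffices to find one irreducible tuple with product $1$. Take
a regular element $a_1\in T$. The nonzero vectors of $\mathfrak t$ have only
finitely many different centralizers in $K$, all of lower dimension. Take $a_2$
outside all of them, $a_3=(a_1a_2)^{-1}$, and $a_k=1$ for $k>3$.
\end{proof}

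\begin{lemma}\label{loop}
Let $S_1,\dots,S_n$ be positive definite Hermitian $N\times N$ matrices with
$e^{2\pi iS_1}\cdots e^{2\pi iS_n}=1$. Then $\sum_k\tr S_k\ge N$.
\end{lemma}

\begin{proof}
For real $t$ put $U(t)=e^{2\pi itS_1}\cdots e^{2\pi itS_n}$. Then
$U'=2\pi iSU$, where $S(t)$ is a sum of unitary conjugates of the $S_k$. In
particular, $S(t)$ is positive definite.

By Rellich's theorem, an analytic family of unitary matrices in one real
parameter has analytic eigenvalues and eigenprojections
\cite[Chapter II, Theorem 1.10]{Ka}. Write the eigenvalues of $U(t)$ as
$e^{2\pi i\phi_j(t)}$, $1\le j\le N$, with $\phi_j$ analytic and $\phi_j(0)=0$.
Locally in $t$, choose an analytic unit vector $v$ with
$Uv=e^{2\pi i\phi_j}v$. Differentiating this equation and pairing with $v$ gives
$\phi_j'=v^*Sv>0$. Since $U(1)=1$, each $\phi_j(1)$ is a positive integer.
Finally, taking determinants shows that $\sum_j\phi_j(t)=t\sum_k\tr S_k$.
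\end{proof}

\begin{proposition}\label{facet}
If $\langle\bu\rangle\neq0$ and $\Cn\cap\Hy_\bu$ is a facet of $\Cn$, then
$A(\bu)=0$.
\end{proposition}

\begin{proof}
Choose a point $\mu$ of the facet which lies on no rational affine hyperplane
other than $\Hy_\bu$. In particular, $\mu$ is in the interior of $\Al^n$. Choose
$a_k\in C(\mu_k)$ with $a_1\cdots a_n=1$.

We claim that, after a simultaneous conjugation, \emph{each $a_k$ lies in
$K\cap L$ and is conjugate in $K\cap L$ to $\Exp(2\pi i\,u_k^{-1}\mu_k)$.}

By Lemma \ref{open}, the $a_k$ fix a nonzero vector of $\fk$. After conjugation
it is $iy$, with $y\in\fh_{\mathbb R}$ dominant. Choose $Q$ with $\alpha_Q(y)>0$.
The centralizer of $y$ is contained in $L_Q$, so the $a_k$ lie in the connected
group $K\cap L_Q$. In this group $a_k$ is conjugate to an element of $T$, which
must be $\Exp(2\pi i\,v_k^{-1}\mu_k)$ for some $v_k\in W$. Applying the character
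$\omega_Q$ of $L_Q$ to $a_1\cdots a_n=1$, we get
$$\sum_k(v_k\omega_Q)(\mu_k)\in\mathbb Z .$$
By the choice of $\mu$, there is a real $a\ne0$ with
$v_k\omega_Q=a\,u_k\omega_P$ for all $k$. Conjugation by a representative of
$w_o$ in $K$ replaces $\omega_Q$ by the fundamental weight $-w_o\omega_Q$ and
$v_k$ by $v_kw_o$, so it replaces $a$ by $-a$. We may thus assume that $a>0$.
Then $Q=P$ and $v_k\in u_kW_P$ by \eqref{prop}, and the claim follows.

Now fix $r\ge1$. The $a_k$ act unitarily on $\fg(-r)$. By the claim, $a_k$ acts
as $e^{2\pi iS_k}$, where $S_k$ is Hermitian with the eigenvalues
$$\epsilon_{k,\alpha}-(u_k\alpha)(\mu_k),\qquad\alpha\in R_r .$$
These are positive, because $0<\beta(\mu_k)<1$ for every $\beta\in R^+$. Using
Lemma \ref{loop}, then \eqref{cr}, and then $\mu\in\Hy_\bu$ and \eqref{delta}, we
obtain
$$|R_r|\ \le\ \sum_k\tr S_k
=\sum_k\sum_{\alpha\in R_r}\epsilon_{k,\alpha}-c_r\sum_k\omega_P(u_k^{-1}\mu_k)
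=|R_r|-\delta_r .$$
So $\delta_r\le0$ for all $r$. But $\sum_r\delta_r=0$ by Proposition
\ref{etale}(a). Hence every $\delta_r$ vanishes, and $A(\bu)=0$ by \eqref{A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{deformed}, the inequalities of Theorem \ref{main} are among
those of Theorem \ref{TW}, so they hold on $\Cn$. Conversely, $\Cn$ has full
dimension, so it is cut out by the inequalities of its facets. By Theorem
\ref{TW}, each of these is an inequality of $\Al^n$, or is $\mathscr I_\bu$ for a
datum with $\langle\bu\rangle=1$. In the second case
$\langle\bu\rangle^{\qd}=1$, by Proposition \ref{facet} and Corollary
\ref{deformed}.
\end{proof}

\section{Sections of line bundles on the moduli stack}\label{sec:sec}

It is convenient to homogenize. For $p=(\nu_1,\dots,\nu_n;m)$ in
$\fh_{\mathbb R}^n\times\mathbb R$, put
$$I_\bu(p)=md-\sum_k\omega_P(u_k^{-1}\nu_k),\qquad\text{and let}\qquad
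\Cone=\{(m\mu;m):\mu\in\Cn,\ m\ge0\}.$$
Let $\Lambda$ be the lattice of those $p$ for which $m$ is an integer and each
$\lambda_k:=(\nu_k,\cdot\,)$ is a character of $H$. Its rank is $n\ell+1$.

For a coherent sheaf $\mathcal F$ on $\pone$, let
$D(\mathcal F)=\det H^0(\mathcal F)^*\otimes\det H^1(\mathcal F)$. This line is
multiplicative in short exact sequences, also in families, and a scalar $t$
acting on $\mathcal F$ acts on it by $t^{-\chi(\pone,\mathcal F)}$. Let
$\mathbb D$ be the line bundle on $\cX$ with fiber $D(E(\fg))$. Let
$\cL_k(\lambda)$ be the one with fiber $\bar g_k\times^B\mathbb C_{-\lambda}$,
where the flag $\bar g_k$ is viewed as a $B$-orbit in $E_{b_k}$. For
$p\in\Lambda$ set
$$\cM(p)=\mathbb D^{m}\otimes\cL_1(\lambda_1)\otimes\dots\otimes\cL_n(\lambda_n).$$

Given $P$, fix an integer $N_P>0$ with $N_Px_P\in Q^\vee$, and put
$\gamma(t)=t^{N_Px_P}$. This one parameter subgroup is central in $L$. So it acts
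on every object of $\cY$, by right multiplication.

\begin{lemma}\label{weight}
For every datum $\bu$ and every $p\in\Lambda$, there is a line bundle $\cN$ on
$\cY$ such that $\pi^*\cM(p)\simeq\xi^*\cN$ and $\gamma(t)$ acts on the fibers of
$\cN$ by $t^{\,cN_PI_\bu(p)}$.
\end{lemma}

\begin{proof}
The bundle $E_P(\fg)$ has a filtration with quotients $E_L(\fg(r))$. So
$\pi^*\mathbb D$ is the pull-back of the line bundle on $\cY$ with fiber
$\bigotimes_{r\in\mathbb Z}D(E_L(\fg(r)))$. Now $E_L(\fg(r))$ has degree $-c_rd$,
and $\gamma(t)$ acts on it by the scalar $t^{rN_P}$. As
$\dim\fg(r)=\dim\fg(-r)$, the weight of $\gamma$ on this fiber is
$$-N_P\sum_{r\in\mathbb Z}r\,\bigl(\dim\fg(r)-c_rd\bigr)=cN_Pd .$$
Next, $\pi^*\cL_k(\lambda_k)$ is associated to the character $-u_k^{-1}\lambda_k$
of $P_k$, which factors through $B_L$. So it too is pulled back from $\cY$. By
\eqref{c}, the weight of $\gamma$ on it is
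$-N_P(u_k^{-1}\nu_k,x_P)=-cN_P\,\omega_P(u_k^{-1}\nu_k)$. Adding the weights
gives the lemma.
\end{proof}

\begin{proposition}\label{effective}
Let $p\in\Lambda$, and let $s$ be a nonzero section of $\cM(p)$ over $\cX$.
\begin{enumerate}
\item[(a)] If $\bu$ is a datum and $s(\pi j(y))\ne0$ for some $y\in\cY$, then
$I_\bu(p)=0$.
\item[(b)] The point $p$ lies in $\Cone$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The pull-back $j^*\pi^*s$ is a section of $\cN$. Its value at $y$ is nonzero
and is fixed by $\operatorname{Aut}(y)$. Now apply Lemma \ref{weight}.

(b) We show that $I_\bu(p)\ge0$ whenever $\langle\bu\rangle=1$, that each $\nu_k$
is dominant, and that $\theta(\nu_k)\le m$. The last two conditions force $m>0$
or $p=0$, so (b) then follows from Theorem \ref{TW}.

\smallskip\noindent\emph{The inequality $I_\bu(p)\ge0$.}
Since $\pi$ is dominant, there is $z\in\cZ$ with $s(\pi z)\ne0$. The automorphisms
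$g\mapsto\gamma(t)g\gamma(t)^{-1}$ of $P$ extend to a family of endomorphisms
indexed by $t\in\mathbb A^1$, whose member at $t=0$ is the projection to $L$.
They map each $P_k$ into itself and induce the identity on the quotient $L$.
Extending the structure group of $z$ along them, we get a family
$(z_t)_{t\in\mathbb A^1}$ in $\cZ$, the \emph{Levification}, for which $\xi(z_t)$
is the constant family $\xi(z)$. Thus $t\mapsto s(\pi z_t)$ is a regular map from
$\mathbb A^1$ to the line $\cN_{\xi(z)}$.

For $t\ne0$, the map $\be\mapsto[\be,\gamma(t)]$ is an isomorphism $z\to z_t$,
and it induces the automorphism $\gamma(t)$ of $\xi(z)$. By Lemma \ref{weight},
$$s(\pi z_t)=t^{\,cN_PI_\bu(p)}\,s(\pi z).$$
Regularity at $t=0$ gives $I_\bu(p)\ge0$.

\smallskip\noindent\emph{Dominance.}
On $(G/B)^n$, the section $s$ gives a nonzero section of the homogeneous line
bundle attached to $(-\lambda_1,\dots,-\lambda_n)$. So each $\lambda_k$ is
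dominant, by the Borel--Weil theorem.

\smallskip\noindent\emph{The inequality $\theta(\nu_k)\le m$.}
Take a point $x\in\cX$ with $s(x)\ne0$ whose bundle $E$ is trivial. Choose a
coordinate $\zeta$ on $\pone$ vanishing at $b_k$, and a global frame $\be$ of $E$
with $\bar g_k=\be B$. Let $\varphi:\SL_2\to G(\mathbb C[\zeta^{\pm1}])$ be the
homomorphism which takes the upper and lower root spaces to
$\zeta\fg_{-\theta}$ and $\zeta^{-1}\fg_\theta$. It takes
$\operatorname{diag}(a,a^{-1})$ to $a^{-\theta^\vee}$.

For $g\in\SL_2$, let $E_g$ be the bundle which equals $E$ off $b_k$ and has
$\be\varphi(g)$ as a frame near $b_k$. Give it the flag of this frame at $b_k$,
and keep the other flags. The result depends only on the coset of $g$ modulo the
upper triangular group $B_2$. We obtain a curve $\SL_2/B_2\to\cX$ through $x$.
Recall that the character $a^j$ of $B_2$ defines a line bundle of degree $-j$ on
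$\SL_2/B_2$. So $\cL_k(\lambda_k)$ has degree
$-\lambda_k(\theta^\vee)=-2g^*\theta(\nu_k)$ on this curve, while the
$\cL_{k'}(\lambda_{k'})$ with $k'\ne k$ are trivial.

To find the degree of $\mathbb D$, consider the $\mathbb C[\zeta]$-submodule
$$\fa=\bigoplus_{\alpha\in R^+}\fg_\alpha\ \oplus\
\zeta\Bigl(\fh\oplus\bigoplus_{\alpha\ne-\theta}\fg_\alpha\Bigr)\ \oplus\
\zeta^2\fg[\zeta]\ \subset\ \fg[\zeta].$$
As $\theta$ is the highest root, $\fa$ is stable under the brackets with
$\zeta\fg_{-\theta}$ and $\zeta^{-1}\fg_\theta$, and hence under $\SL_2$. It
therefore defines a subsheaf of $E_g(\fg)$ which is independent of $g$, with the
torsion quotient $\varphi(g)\fg[\zeta]/\fa$. So, on the curve, $\mathbb D$ is
dual to the line bundle attached to the $B_2$-module $\det(\fg[\zeta]/\fa)$. This
module has $H$-weight $-2\rho-\theta$. Hence $\mathbb D$ has degree
$(2\rho+\theta)(\theta^\vee)=2g^*$.

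Thus $\cM(p)$ has degree $2g^*(m-\theta(\nu_k))$ on the curve. This is
nonnegative, since $s(x)\ne0$.
\end{proof}

The next lemma is a weak form of a theorem of Laszlo and Sorger \cite{LS}. Over
$\pone$ it has a quick proof.

\begin{lemma}\label{pic}
Every line bundle on $\cX$ has a positive power of the form $\cM(p)$, with
$p\in\Lambda$.
\end{lemma}

\begin{proof}
We use the facts (i)--(iii) of Subsection \ref{sub:bun}. The locus in $\cX$ where
$E$ is induced from $\cO(\eta)$ is irreducible, of codimension
$$h^1(E(\fg))=\sum_{\alpha\in R}\max(\alpha(\eta)-1,\,0).$$
Suppose that $\eta$ is dominant and that this number is $1$. Then
$\theta(\eta)=2$, and $\alpha(\eta)\in\{0,1\}$ for the other positive roots. If
$\eta'$ is a second such element, then $|\alpha(\eta-\eta')|\le1$ for all
$\alpha$, so the locus of $\eta-\eta'$ is open. As $\cX$ is irreducible, this is
the locus of the trivial bundle, and $\eta=\eta'$.

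So the complement of $[(G/B)^n/G]$ in $\cX$ contains at most one prime divisor.
Since $\Pic[(G/B)^n/G]\simeq\mathbb Z^{n\ell}$, the group $\Pic\cX$ has rank at
most $n\ell+1$. On the other hand, if $\cM(p)$ is trivial, then $\pm p\in\Cone$
by Proposition \ref{effective}(b), so $p=0$. Hence $\Lambda$ embeds in $\Pic\cX$,
and the cokernel is torsion.
\end{proof}

\section{Line bundles on the stack of Levi bundles}\label{sec:levi}

\begin{proposition}\label{generic}
Let $\cN$ be a line bundle on $\cY$ on whose fibers $\gamma$ acts trivially. Then
a positive power of $\cN$ is trivial on a nonempty open substack of $\cY$.
\end{proposition}

\begin{proof}
Let $\cY_2$ be defined like $\cY$, but with flags only at $b_1$ and $b_2$. We
first exhibit an open point of $\cY_2$. (The choice of $\eta$ below is in the
spirit of Peterson's comparison lemma; cf.\ \cite[Lemma 1]{W}.)

Among the $\eta\in Q^\vee$ with $\omega_P(\eta)=-d$, choose one of least norm.
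For a root $\alpha\in R_0$ of $L$, we have $\omega_P(\alpha^\vee)=0$ and
$$|\eta-\alpha^\vee|^2=|\eta|^2-(\alpha(\eta)-1)\,|\alpha^\vee|^2 .$$
Hence $\alpha(\eta)\in\{-1,0,1\}$ for all $\alpha\in R_0$. Take a small regular
$h\in\fh_{\mathbb R}$, and let $B'$ and $B''$ be the Borel subgroups of $L$
containing $H$ whose roots are the $\alpha\in R_0$ with $\alpha(\eta+h)<0$ and
with $\alpha(\eta-h)<0$, respectively. Each $\alpha\in R_0$ is missing from
exactly $\alpha(\eta)+1$ of these two groups. Let $y_2\in\cY_2$ be the $L$-bundle
induced from $\cO(\eta)$, with the flags given by $B'$ at $b_1$ and by $B''$ at
$b_2$. Then
$$\ad(y_2)\simeq(\fh\otimes\cO)\ \oplus\ \bigoplus_{\alpha\in R_0}\cO(-1).$$

Thus $H^1(\ad(y_2))=0$, and the isomorphism class of $y_2$ is open in $\cY_2$.
Also, $\operatorname{Aut}(y_2)$ has Lie algebra $\fh$. So, in local frames of
$\cO(\eta)$, an automorphism of $y_2$ takes values in the normalizer of $H$ in
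$L$. Its class in $W_P$ is constant along $\pone$, and is trivial because the
flag at $b_1$ is preserved. The automorphism is therefore a morphism
$\pone\to H$, and so $\operatorname{Aut}(y_2)=H$.

The preimage of this open point in $\cY$ is $[(L/B_L)^{n-2}/H]$. Passing to the
opposite big cell in each factor, we get an open substack
$$[V/H]\subset\cY,\qquad
V=\Bigl(\bigoplus_{\alpha\in R_0\cap R^+}\fg_{-\alpha}\Bigr)^{n-2}.$$
On $[V/H]$, the bundle $\cN$ is $V\times\mathbb C_\beta$ for a character $\beta$
of $H$. By assumption $\beta(x_P)=0$. So a positive multiple $N\beta$ is an
integral combination of the roots of $L$. Since $n\ge3$, there is a Laurent
monomial $f$ in the coordinates of $V$ with $f(tv)=(N\beta)(t)f(v)$ for
$t\in H$. This monomial trivializes $\cN^N$ off the coordinate hyperplanes.
\end{proof}

\section{Irredundancy of the inequalities}

\begin{proof}[Proof of Theorem \ref{irr}]
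Fix a datum with $\langle\bu\rangle^{\qd}=1$. By Corollary \ref{deformed},
$\langle\bu\rangle=1$ and $A(\bu)=0$. We show that the cone
$$\widehat F=\Cone\cap\{I_\bu=0\}$$
spans the hyperplane $\{I_\bu=0\}$. This hyperplane is rational, so it suffices
to show that every $p\in\Lambda$ with $I_\bu(p)=0$ is in the span of
$\widehat F$. In doing so we may replace $p$ by a positive multiple.

By Lemma \ref{weight}, $\pi^*\cM(p)\simeq\xi^*\cN$, where $\gamma$ acts trivially
on $\cN$. By Proposition \ref{generic}, we may assume that $\cN$ is trivial on a
nonempty open substack $\cY'\subset\cY$. Since $\pi$ is an open immersion on
$\cZ^o$ (Proposition \ref{etale}(c)), the bundle $\cM(p)$ is trivial on the open
substack
$$\mathcal U=\pi\bigl(\cZ^o\cap\xi^{-1}(\cY')\bigr)\subset\cX .$$
By Proposition \ref{etale}(b) and the irreducibility of $\cY$, there is a point
$y\in\cY'\cap j^{-1}(\cZ^o)$. As $\xi j(y)=y$, the point $\pi j(y)$ lies in
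$\mathcal U$.

A trivialization over $\mathcal U$ is a rational section of $\cM(p)$ on the
smooth irreducible stack $\cX$. Let $D_+$ and $D_-$ be its divisors of zeros and
of poles. They are effective Cartier divisors disjoint from $\mathcal U$, and
$\cM(p)\simeq\cO(D_+-D_-)$. By Lemma \ref{pic}, after multiplying $p$ and $D_\pm$
by a positive integer, we have $\cO(D_-)\simeq\cM(p_-)$ for some
$p_-\in\Lambda$. Then $\cO(D_+)\simeq\cM(p_+)$, where $p_+=p+p_-$.

The canonical sections of $\cO(D_\pm)$ do not vanish at $\pi j(y)$. By
Proposition \ref{effective}, both $p_+$ and $p_-$ lie in $\widehat F$. So
$p=p_+-p_-$ is in the span of $\widehat F$, as required.

It follows that $\Cn\cap\Hy_\bu$ has dimension $n\ell-1$, i.e., it is a facet of
$\Cn$. It meets the interior of $\Al^n$, because $\Hy_\bu$ is not a wall.
Conversely, every facet which meets the interior of $\Al^n$ is of this form, by
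Theorem \ref{main}.

Finally, suppose that two of the inequalities are proportional. The ratio is
positive, since both hold on $\Cn$ and $\dim\Cn=n\ell$. By \eqref{prop} the ratio
is $1$ and the two data coincide. Thus different data give different facets, none
of which lies in a wall of $\Al^n$. Hence no inequality can be omitted.
\end{proof}

\section{Example: the symplectic group acting on projective space}

Let $G=\operatorname{Sp}_{2\ell}$, with $\ell\ge2$, and
$G/P=\mathbb P^{2\ell-1}$. Here $R_r$ is empty for $r>2$, $R_2=\{\theta\}$ and
$c_2=2$. Let $\sigma_{u_k}$ have codimension $j_k$. Then $\langle\bu\rangle=1$
exactly when $\sum_kj_k=2\ell-1+2\ell d$, and $u_k\theta\in R^+$ exactly when
$j_k\ge\ell$. For such a datum $\delta_1+\delta_2=0$, so
$$A(\bu)=\delta_2=1+2d-\#\{k:j_k\ge\ell\}.$$
Thus $\mathscr I_\bu$ defines a facet if and only if exactly $2d+1$ of the $j_k$
are at least $\ell$. For $\ell=2$ and $n=3$, the tuples $(j_1,j_2,j_3;d)$ which
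give redundant inequalities are, up to the order of the $j_k$, $(1,1,1;0)$,
$(1,3,3;1)$.

\end{document}
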